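# Four reflex corners suffice: tight bounds and a linear-time algorithm for ortho-polygon visibility representations of 1-plane graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 3-connected 1-plane graph has an ortho-polygon visibility representation with at most four reflex corners per vertex, and that one can be computed in linear time. Both bounds are optimal. This answers two questions of Liotta, Montecchiani and Tappini. We also give an exact min–max formula for the optimal vertex complexity of every connected 1-plane graph. It yields the tight bound $6c-2$ for graphs in which deleting two vertices leaves at most $c$ components.

## 1. Introduction

A *1-plane graph* is a simple graph drawn in the plane so that each edge is crossed at most once. As in [2], adjacent edges do not cross. Throughout, $G$ is a connected 1-plane graph with $n\ge3$ vertices.

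An *ortho-polygon visibility representation* (OPVR) of $G$ is an embedding-preserving drawing in which the vertices are disjoint orthogonal polygons. Each edge is a horizontal or vertical segment that joins the polygons of its ends, meets polygons only at its endpoints, and does not end at a corner. The *vertex complexity* of an OPVR is the largest number of reflex corners of a polygon. Let $\operatorname{vc}(G)$ be the minimum vertex complexity of an OPVR of $G$.

### Previous results

- Biedl, Liotta and Montecchiani [1] proved that $\operatorname{vc}(G)=0$ exactly when $G$ has no B-, W- or T-configuration.
- Di Giacomo et al. [2] introduced OPVRs and reduced the computation of $\operatorname{vc}(G)$ to network flow. For 3-connected graphs they obtained vertex complexity 12 in linear time and a lower bound of 2. For 2-connected graphs they showed that $\operatorname{vc}(G)$ can be $\Omega(n)$.
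- Liotta, Montecchiani and Tappini [3] obtained vertex complexity 5 for 3-connected graphs in $\tilde O(n^{10/7})$ time, and a lower bound of 4. They asked to close this gap and to improve the running time.

To our knowledge, the bounds 4 and 5 have not been improved since. The running time in [3] is that of a minimum-cost flow computation. Later flow algorithms [4, 5] give almost-linear or near-linear bounds for such computations, but not linear ones.

### New results

**Theorem 1.** Every 3-connected 1-plane graph with $n$ vertices has an OPVR with vertex complexity at most 4 on an integer grid of size $O(n)\times O(n)$. A deterministic algorithm computes it in $O(n)$ time. The constant 4 is best possible.

The *planarization* $H$ of $G$ is the simple plane graph obtained by replacing each crossing with a *dummy* vertex. The other vertices are *real*. Let $K$ be a cycle of $H$ with $r$ real vertices, called its *poles*. For a dummy $p$ on $K$, let $\iota(p)\in\{1,2,3\}$ be the number of its four angles that lie inside $K$. Define

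$$\operatorname{wt}(K)=4-2r+\sum_{p\text{ dummy on }K}(\iota(p)-2).$$

Call $K$ an *obstacle* if $\operatorname{wt}(K)>0$. A *hook* of $K$ is a subpath $upz$ whose middle vertex is a dummy with $\iota(p)=3$. Dummies are pairwise nonadjacent, so $K$ has at most $r$ dummies and $r\ge2$. Hence there are exactly three types of obstacle:

| Type | The cycle consists of | Weight |
|---|---|---|
| B | a hook $upz$ and the edge $uz$ of $G$, crossed or not | 1 |
| W | two hooks | 2 |
| T | three hooks | 1 |

These are the boundary curves of the configurations of [1]. A *packing* $\mathcal F$ is a set of obstacles whose open interiors are pairwise disjoint. Write $\operatorname{wt}(\mathcal F)$ for its total weight and $P(\mathcal F)$ for its set of poles.

**Theorem 2.** Let $k:V(G)\to\mathbb Z_{\ge0}$. There is an OPVR of $G$ in which each vertex $v$ has at most $k(v)$ reflex corners if and only if every packing $\mathcal F$ satisfies
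$$\operatorname{wt}(\mathcal F)\le\sum_{v\in P(\mathcal F)}k(v).$$
In particular, $\operatorname{vc}(G)$ is the maximum of $\lceil \operatorname{wt}(\mathcal F)/|P(\mathcal F)|\rceil$ over all nonempty packings, or 0 if there is none.

**Theorem 3.** Let $c\ge1$ be an integer. If deleting any two vertices of $G$ leaves at most $c$ components, then $\operatorname{vc}(G)\le 6c-2$. For every $c$, equality holds for infinitely many 2-connected graphs with this property. For $c=1$ these graphs are 3-connected.

The loss in [3] comes from reserving separate reflex corners for nested T-configurations. Theorem 2 shows that only configurations with disjoint interiors matter. Sections 3 and 4 prove Theorems 2 and 3. Section 5 gives the linear-time algorithm, which is a second, independent proof of the upper bound 4.

## 2. Corner assignments

We use the following form of the angle model of [2, 6].

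A *marked graph* is a connected simple plane graph with an independent set of degree-4 vertices designated as dummies. An *angle* is a sector between consecutive edges at a vertex. The number of angles in a face $f$ is $\deg f$. A *corner assignment* gives each angle $\alpha$ an integer *label* $x(\alpha)$ so that:

1. the labels at every vertex sum to 4;
2. every label at a dummy is 1;
3. the labels in a face $f$ sum to $2\deg f-4$ if $f$ is an inner face, and to $2\deg f+4$ if $f$ is the outer face.

Put
$$\rho_x(v)=\sum_{\alpha\text{ at }v}\max\{0,-x(\alpha)\}.$$

**Lemma 4** (cf. [2, Section 4]).

(a) Every OPVR of $G$ gives a corner assignment $x$ of $H$ such that each vertex $v$ has at least $\rho_x(v)$ reflex corners.

(b) Given a corner assignment $x$ of $H$, let $N=n+\sum_v\rho_x(v)$. In $O(N)$ time one can compute an OPVR on an $O(N)\times O(N)$ grid in which each vertex $v$ has exactly $\rho_x(v)$ reflex corners.

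*Proof.* (a) An angle $\alpha$ at a real vertex corresponds to the part of its polygon between two consecutive edges. Let $x(\alpha)$ be the number of convex corners minus the number of reflex corners on this part. Label the angles at dummies 1. Conditions 1 and 2 hold.

Along the boundary of a face, each angle $\alpha$ contributes $2-x(\alpha)$ quarter turns. The total is 4 for an inner face and $-4$ for the outer face. This is condition 3.

(b) Replace each real vertex by a cycle with one node per incident edge and one side per angle. Put $|x(\alpha)|$ bends on the side of $\alpha$, convex if $x(\alpha)>0$ and reflex if $x(\alpha)<0$. Give each node a straight angle inside its cycle and two right angles outside. Give each dummy four right angles, and put no bends on the edges of $H$.

By conditions 1 and 3, every face has the correct total turn, so this is an orthogonal representation. Its size is $O(N)$, since $\sum_{\alpha\text{ at }v}|x(\alpha)|=4+2\rho_x(v)$. By Tamassia's theorem ([6]; see [7, Chapter 5]), an orthogonal representation can be drawn in linear time on a grid of linear width and height. That drawing is the required OPVR. ∎

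## 3. The min–max theorem

For a face $f$ of $H$, let $d(f)$ be the sum prescribed by condition 3 minus the number of angles of $f$ at dummies. Thus $d(f)$ is the required sum of the labels of $f$ at real vertices. Euler's formula gives $\sum_f d(f)=4n$.

For a set $S$ of faces, let $I(S)$ be the set of real vertices all of whose faces are in $S$. Let $\partial S$ be the set of real vertices incident both with a face in $S$ and with a face not in $S$. Define
$$D(S)=4|I(S)|-\sum_{f\in S}d(f).$$

**Lemma 5.**

(a) If $S$ is the set of faces inside a cycle $K$, then $D(S)=\operatorname{wt}(K)$.

(b) If $S$ is connected in the dual of $H$ and $D(S)>0$, then $S$ is the set of faces inside an obstacle.

*Proof.* We have $D=0$ for the empty set and for the set of all faces. Let $S$ be any other set that is connected in the dual.

Let $H_S$ consist of the edges that have a face of $S$ on exactly one side. Let $V^\circ$ and $E^\circ$ count the vertices (real or dummy) and the edges all of whose faces are in $S$. These vertices and edges, together with the faces in $S$, form one face $U$ of $H_S$.

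Suppose $U$ has $h\ge1$ boundary walks. Every edge of $H_S$ occurs exactly once on these walks. Let the walks have $r$ occurrences of real vertices and $t$ occurrences of dummies, so $t\le r$. For an occurrence $p$ of a dummy, let $\iota(p)\le3$ be the number of angles of $H$ in the corresponding angle of $U$. Let $\varepsilon=1$ if $S$ contains the outer face, and $\varepsilon=0$ otherwise.

Euler's formula and double counting give
$$V^\circ-E^\circ+|S|=2-h,\qquad \sum_{f\in S}\deg f=2E^\circ+r+t.$$
Therefore
$$
\begin{aligned}
D(S)&=4V^\circ+\sum_p\iota(p)-\sum_{f\in S}(2\deg f-4)-8\varepsilon\\
&=4(2-h)-8\varepsilon-2r+\sum_p(\iota(p)-2).
\end{aligned}
$$
With $h=1$ and $\varepsilon=0$, this proves (a).

The last expression is at most $4(2-h)-8\varepsilon-r$. So $D(S)>0$ forces $h=1$, $\varepsilon=0$ and $r\le3$. The boundary of $U$ is then one closed trail of length at most 6.

If this trail repeated a vertex, it would consist of two triangles, because $H$ is simple. But length 6 forces $r=t=3$, so real vertices and dummies alternate and the trail contains no triangle. Hence the trail is a cycle. Since $\varepsilon=0$, its interior is $U$. By (a), it is an obstacle. ∎

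*Proof of Theorem 2.* **Necessity.** Take the corner assignment $x$ of Lemma 4(a). Let $S$ be the set of faces inside an obstacle $K$. The labels inside $K$ at its poles sum to
$$\sum_{f\in S}d(f)-4|I(S)|=-\operatorname{wt}(K).$$
For different members of a packing these sets of angles are disjoint. Hence
$$\operatorname{wt}(\mathcal F)\le\sum_{v\in P(\mathcal F)}\rho_x(v)\le\sum_{v\in P(\mathcal F)}k(v).$$

**Sufficiency.** We use the network of [2]:

- Each face $f$ is a node with demand $d(f)$.
- Each real vertex $v$ gives a node $v^+$ with supply 4, a node $v^-$ with supply 0, and an arc $v^-\to v^+$ of capacity $k(v)$.
- Each angle of a face $f$ at a real vertex $v$ gives arcs $v^+\to f$ and $f\to v^-$ of infinite capacity.

Given an integer feasible flow, label each such angle by the flow on its first arc minus the flow on its second arc. With labels 1 at the dummies, this is a corner assignment with $\rho_x\le k$. By Lemma 4(b), it suffices to find such a flow.

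By Gale's theorem [8] and flow integrality, one exists if the net supply of every node set $Z$ is at most the capacity of the arcs leaving $Z$. We may assume that no infinite arc leaves $Z$. Let $S$ be the set of faces in $Z$.

If $v^+\in Z$, then $v\in I(S)$. So the net supply of $Z$ is at most $D(S)$. If $v\in\partial S$, then $v^-\in Z$ and $v^+\notin Z$. So the capacity leaving $Z$ is at least $\sum_{v\in\partial S}k(v)$.

Split $S$ into its components in the dual. The faces around a vertex are connected in the dual, so $D$ is additive over these components. By Lemma 5, the components with positive $D$ are the interiors of the members of a packing $\mathcal F$, and $D(S)\le\operatorname{wt}(\mathcal F)$. Every edge of a member of $\mathcal F$ has a face of $S$ on exactly one side, so $P(\mathcal F)\subseteq\partial S$. Thus
$$D(S)\le\operatorname{wt}(\mathcal F)\le\sum_{v\in\partial S}k(v),$$
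as required. ∎

## 4. Proof of Theorem 3

### Upper bound

As in [3, Lemma 2], we count in a planar graph on the poles. Let $\mathcal F$ be a nonempty packing and put $P=P(\mathcal F)$. Give each hook of a member of $\mathcal F$ the *value* $1/3$ if that member has type T, and the value 1 otherwise. The values sum to $\operatorname{wt}(\mathcal F)$.

Three of the four angles at the dummy of a hook lie inside its obstacle. So no two of these hooks share a dummy, and they form a plane multigraph on $P$.

**Claim.** The hooks with given ends $u,z$ have total value at most $2c$. If $|P|\ge3$, their total value is at most $2c-2/3$.

*Proof.* Let there be $m$ such hooks. We may assume $m\ge2$. They divide the sphere into $m$ open regions, each bounded by two hooks.

The two edges of $G$ that cross at the dummy of such a hook have the form $uv$ and $zw$, with $v,w\notin\{u,z\}$. Therefore the drawing of $G-\{u,z\}$ avoids all $m$ hooks, and at most $c$ regions contain real vertices. Say that the hook *points into* the region containing $v$ and $w$. At most two hooks point into any region, so $m\le2c$. This proves the first statement.

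Suppose the total value exceeds $2c-2/3$ and there is a pole $y\notin\{u,z\}$. Then $m=2c$, and all these hooks have value 1. Moreover, both boundary hooks of the region $L$ containing $y$ point into $L$. Let $K$ and $K'$ be their obstacles. They have type B or W.

No member of a packing passes through the interior of another. So the interiors of $K$ and $K'$ avoid all the hooks and lie in $L$. If $K$ or $K'$ has type W, its interior is $L$. Otherwise both contain the unique edge $uz$ of $G$, and this edge divides $L$ into their two interiors. In either case $y$ lies in the interior of $K$ or $K'$. This is impossible, since $y$ lies on a member of $\mathcal F$. ∎

If $|P|=2$, then $\operatorname{wt}(\mathcal F)/|P|\le c\le6c-2$. Otherwise planarity allows at most $3|P|-6$ pairs of poles to be joined by hooks, so
$$\operatorname{wt}(\mathcal F)\le(2c-\tfrac23)(3|P|-6)=(6c-2)(|P|-2).$$
Theorem 2 gives $\operatorname{vc}(G)\le6c-2$.

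### Lower bound

We extend the construction of [3], which treats $c=1$. Let $R$ be a bipyramid over an even cycle, with $N>2(6c-2)$ vertices. It is a 3-connected plane triangulation. Colour its faces properly black and white, with the outer face white. There are $N-2$ black faces, and each edge lies on exactly one.

For each edge $uz$ of $R$, draw $2c$ paths $up_jz$ side by side in its black face, numbered starting from $uz$. Make each $p_j$ a crossing by prolonging $up_j$ and $zp_j$ to two new vertices. Put these vertices on the side of the path facing $uz$ if $j$ is odd, and on the other side if $j$ is even. Complete the graph as follows.

- For $1\le j<c$, the paths through $p_{2j}$ and $p_{2j+1}$ form an obstacle of type W. Join its four new vertices by an uncrossed cycle.
- In each black face, the three paths numbered $2c$ form an obstacle of type T. Join its six new vertices by an uncrossed cycle.
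- The path through $p_1$ and the edge $uz$ form an obstacle of type B. If $uv$ and $zw$ cross at $p_1$, add the uncrossed edges $uw$, $wv$ and $vz$.
- Put a new *hub* vertex in each white face. Join it, across each of the three edges $uz$ of that face, to the corresponding vertex $v$.

The result $G$ is a 1-plane graph. To check its connectivity, let $X$ be a set of at most two vertices. The graph $R-X$ is connected.

Consider the cycle $C$ added inside a W- or T-obstacle. Each vertex of $C$ is adjacent to a pole of that obstacle, and each such pole has two neighbours on $C$. If $X$ contains two vertices of $C$, all the poles survive. Otherwise $C-X$ is connected and contains a neighbour of every pole. So all of $C-X$ is connected to $R-X$, unless the obstacle has type W and $X$ is its pair of poles.

The two vertices inside a B-obstacle are adjacent to both its poles. If $X$ is this pair of poles, they reach $R-X$ through the hub. Every surviving hub has a surviving neighbour adjacent to $R-X$.

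Thus $G-X$ has $c$ components if $X$ is the pair of ends of an edge of $R$, and is connected otherwise.

The listed obstacles form a packing with $N$ poles and weight
$$(3N-6)(2c-1)+(N-2)=(6c-2)(N-2)>(6c-3)N.$$
By Theorem 2, $\operatorname{vc}(G)\ge6c-2$. ∎

## 5. The linear-time algorithm

We construct three corner assignments whose average uses at most four reflex corners per vertex, and then round that average. The decomposition along triangles and the choice of a base edge follow the approach of [1], where that edge is called the surround edge.

### 5.1 Tools

A *triangulation* is a simple plane graph with at least four vertices in which all faces are triangles. A triangle is *separating* if it does not bound a face. A triangulation without separating triangles is $K_4$ or has minimum degree at least 4.

Each of the following tasks can be done in deterministic linear time.

**(F1)** Extend a connected simple plane graph with at least four vertices to a triangulation by adding edges [9].

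**(F2)** Orient the inner edges of a triangulation so that inner vertices have outdegree 3 and outer vertices have outdegree 0 [10].

**(F3)** Compute the tree of all triangles of a triangulation, ordered by inclusion of interiors, together with its pieces [11, 12]. The root is the outer triangle and the leaves are the inner faces. The *piece* of a non-leaf triangle $\Delta$ is the union of its children. It is a triangulation without separating triangles, with outer triangle $\Delta$, whose inner faces are those children. The pieces have linear total size.

**(F4)** Given a simple plane graph with a chordless outer 4-cycle, triangular inner faces and no separating triangle, colour its inner edges red and blue as follows [13, 14]. The colour changes exactly four times around each inner vertex. All inner edges at two opposite outer vertices are red, and all inner edges at the other two are blue.

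**(F5)** Find a perfect matching in a 3-regular bipartite multigraph [15].

### 5.2 Rounding

**Lemma 6.** Given corner assignments $x_1,x_2,x_3$ of a marked graph, one can compute in linear time a corner assignment $x$ such that, for every vertex $v$,
$$\rho_x(v)\le\left\lceil\frac{\rho_{x_1}(v)+\rho_{x_2}(v)+\rho_{x_3}(v)}3\right\rceil.$$

*Proof.* Put $X=x_1+x_2+x_3$. Write $X(\alpha)=3b(\alpha)+r(\alpha)$, with $b(\alpha)$ an integer and $r(\alpha)\in\{0,1,2\}$. The sum of $r$ at each vertex, and in each face, is divisible by 3.

Give each angle $\alpha$ exactly $r(\alpha)$ tokens at its vertex and $r(\alpha)$ tokens at its face. At each vertex, list the tokens of angles with $X(\alpha)<0$ first, and divide the list into consecutive triples. Divide the tokens at each face into triples arbitrarily.

Build a multigraph with one node per triple, and two nodes $\alpha',\alpha''$ for each angle with $r(\alpha)>0$. Its edges are:

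- for each vertex token of $\alpha$, an edge from its triple to $\alpha'$;
- for each face token of $\alpha$, an edge from its triple to $\alpha''$;
- $3-r(\alpha)$ parallel edges $\alpha'\alpha''$.

This multigraph is 3-regular and bipartite. Find a perfect matching by (F5).

The nodes $\alpha'$ and $\alpha''$ are either matched to each other or both matched to triples. Put $e(\alpha)=1$ in the latter case. Put $e(\alpha)=0$ in the former case, and also when $r(\alpha)=0$. At each vertex and in each face, the sum of $e$ is the number of triples. Hence $x=b+e$ has the same vertex sums and face sums as $X/3$. At dummies $X=3$, so $x=1$. Thus $x$ is a corner assignment.

Fix $v$, and let $A$ be the set of angles at $v$ with $X(\alpha)<0$. We have $x\le0$ on $A$, and $x\ge0$ on the other angles at $v$. At least $\lfloor\frac13\sum_A r\rfloor$ triples at $v$ consist only of tokens from $A$. Consequently
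$$-\rho_x(v)=\sum_A x\ \ge\ \sum_A b+\Big\lfloor\tfrac13\sum_A r\Big\rfloor=\Big\lfloor\tfrac13\sum_A X\Big\rfloor.$$
Finally, $-\sum_A X\le\sum_i\rho_{x_i}(v)$. ∎

### 5.3 Labelling one piece

A *pattern* on a triangle is a function from its vertices to $\{0,1,2\}$ with sum 2.

**Lemma 7.** Let $Q$ be a triangulation without separating triangles, with outer triangle $uzy$. Let $uzs$ be the inner face on the *base* edge $uz$. Let $\pi$ be a pattern on $uzy$ with $\pi(u),\pi(z)\le1$. In linear time one can label the inner angles of $Q$ so that:

(i) the labels sum to 4 at each inner vertex, to $\pi(v)$ at each outer vertex $v$, and to 2 in each inner face;

(ii) the angle at $s$ in $uzs$ has label 2, and all other labels are 0 or 1;

(iii) the two angles at $s$ next to the angle labelled 2 have label 1.

*Proof.* In the face $uzs$, give $u,z,s$ the labels $0,0,2$.

If $Q=K_4$, give $u,s,y$ the labels $\pi(u),1,1-\pi(u)$ in the face $usy$. Treat the face $zsy$ symmetrically.

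Otherwise $s$ and $y$ are nonadjacent, since $usy$ and $zsy$ would then be faces and $Q$ would be $K_4$. So (F4) applies to $Q-uz$, whose outer cycle is $uszy$. Each of these four vertices has an inner edge. Name the colours so that the inner edges at $u,z$ are red and those at $s,y$ are blue. Colour $us$ and $zs$ red. Colour $uy$ blue if $\pi(u)=1$ and red otherwise. Colour $zy$ in the same way according to $\pi(z)$.

Label an inner angle of $Q-uz$ with 1 if its edges have different colours, and with 0 otherwise. The sums at $u,z,y,s$ are $\pi(u),\pi(z),\pi(y),2$, and (iii) holds.

It remains to check the face sums, by the count used in [14]. If $Q-uz$ has $m$ inner vertices, it has $2m+2$ inner faces and its labels total $4m+4$. Each face has sum 0 or 2, so every face has sum 2. ∎

### 5.4 Labelling a triangulation

**Proposition 8.** Let $M$ be a marked triangulation whose outer vertices are real. Assume:

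(∗) no two dummies have a common pair of opposite neighbours.

Fix any orientation of $M$, with outdegrees $\operatorname{out}(v)$. In linear time one can compute a corner assignment $x$ of $M$ with $\rho_x(v)\le\lceil 4\operatorname{out}(v)/3\rceil$ for every $v$.

*Proof.* The *tail* of an edge always refers to the fixed orientation.

**Darts and their colours.** A *dart* is a pair $(e,f)$ of an edge and an incident face of $M$. Each edge has two darts. The three *darts of a triangle* $\Delta$ are those with $e$ on $\Delta$ and $f$ inside $\Delta$.

Colour the darts with $1,2,3$ so that every triangle has darts of all three colours. To do this, process the tree of (F3) from the root down. A triangle shares at most one edge with its parent. Its other edges lie in the parent's interior, so they lie on no proper ancestor. Two triangles with a common dart are comparable in the tree. Hence at most one dart of a triangle is already coloured when we reach it, and the colouring extends. Colour the darts of the outer face arbitrarily.

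Whenever $uzq$ is a triangle in which $u,z$ are opposite neighbours of a dummy $q$, call its dart on $uz$ *heavy*. By (∗), each edge has at most one heavy dart.

We run three rounds $i=1,2,3$. A dart is *active* in round $i$ if it has colour $i$ or is heavy. Over the three rounds, the two darts of an edge are active at most $3+1=4$ times in total.

By Lemma 6, it therefore suffices to construct in round $i$ a corner assignment $x_i$ with
$$\rho_{x_i}(v)\le\text{the number of active darts whose edge has tail }v.\tag{1}$$

**The recursive procedure.** Fix a round $i$. The procedure $\mathrm{Fill}(\Delta,\pi)$ receives a non-leaf triangle and a pattern satisfying:

- **(I1)** If $\pi(v)=2$, then the dart of $\Delta$ opposite $v$ is active.
- **(I2)** If $q$ is a dummy on $\Delta$, then $\pi(q)=2$.

It labels all angles of $M$ inside $\Delta$. The labels will sum to 2 in each face, to 4 at each vertex inside $\Delta$, and to $\pi(v)$ at each vertex $v$ of $\Delta$. Every label at a dummy will be 1.

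The procedure first labels the piece $Q$ of $\Delta$, as described below. A leaf child keeps its labels. The labels of a non-leaf child are the pattern for its recursive call.

*Case 1: $Q$ is not a $K_4$ whose inner vertex is a dummy.*

If $\pi$ takes the value 2, choose the opposite edge as base. Otherwise choose the edge on which the dart of $\Delta$ has colour $i$. The base dart is active in either case. Write the base as $uz$, with tail $u$, and apply Lemma 7.

Suppose the vertex $s$ of that lemma is a dummy. Then $Q\ne K_4$, so all four edges of $M$ at $s$ lie in $Q$, and the four children at $s$ are leaves. Let the neighbours of $s$ be $u,z,v,w$ in cyclic order. Its labels in $uzs,\ zvs,\ vws,\ wus$ are $2,1,0,1$. In particular, $w$ has label 1 in $vws$. Perform this *repair*:

- in $uzs$, move one unit from $s$ to $u$;
- in $wus$, move one unit from $u$ to $w$;
- in $vws$, move one unit from $w$ to $s$.

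All vertex sums and face sums are preserved, and all labels at $s$ become 1. The only label that can become negative is that of $u$ in $wus$, which drops by one. *Charge* the base dart.

*Case 2: $Q$ is a $K_4$ whose inner vertex $s$ is a dummy.*

The vertices of $\Delta$ are real. Name them $u,z,y$ so that the fourth edge of $M$ at $s$ lies inside the child $uzs$. Then $u,z$ are opposite at $s$, so the dart of $\Delta$ on $uz$ is heavy. The children $uys$ and $zys$ are leaves. Choose $uz$ as base.

If $\pi(u),\pi(z)\le1$, apply Lemma 7.

Otherwise assume by symmetry that $\pi(z)=2$. Let $t\in\{u,y\}$ be the tail of $uy$. Apply Lemma 7 with the pattern that equals 1 at $t$ and at $z$. After the recursive calls return, perform a *correction*: in the face of $M$ inside $\Delta$ incident with the edge $tz$, move one unit from $t$ to $z$.

The correction restores the sums prescribed by $\pi$. It changes no face sum and no label at a dummy. It increases $\rho$ only at $t$, and by at most one. *Charge* the dart of $\Delta$ on $uy$, which is active by (I1).

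**The recursive calls are valid.** A repair changes only leaves. So, by Lemma 7, every non-leaf child receives a pattern. Such a pattern can have a 2 only at $s$ in the child $uzs$. The opposite dart is then the base dart, which is active. This proves (I1).

Next we check that each dummy $q$ of $Q$ has label 1 in every leaf child containing it, and label 2 in every non-leaf child containing it. This gives both (I2) and the required labels at dummies.

- *$q$ is an inner vertex of degree 4 in $Q$.* All children at $q$ are leaves. If $q=s$, the repair makes its labels 1. Otherwise its four labels are at most 1 and sum to 4.
- *$q$ is an inner vertex of degree 3 in $Q$.* We are in Case 2, with $q=s$. Its label is 2 in the non-leaf child $uzs$ and 1 in the two leaves.
- *$q$ lies on $\Delta$.* Then $\Delta$ is neither the root nor a leaf, so it bounds no face of $M$. Its two edges at $q$ are therefore opposite, and exactly one edge at $q$ enters its interior. So $q$ has degree 3 in $Q$, and $Q$ is a $K_4$ with a real inner vertex. Both children at $q$ are leaves. The two labels at $q$ are at most 1 and, by (I2), sum to 2.

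The claimed vertex sums and face sums now follow by induction from Lemma 7(i).

**Completing a round.** Call Fill on the outer triangle with the pattern $(1,1,0)$. Conditions (I1) and (I2) hold vacuously. Give the corresponding outer angles the labels $3,3,4$. These sum to $10=2\cdot3+4$, so we obtain a corner assignment $x_i$.

Negative labels arise only from repairs and corrections. Each of these charges an active dart and increases $\rho$ only at the tail of that dart's edge, by at most one.

A call $\mathrm{Fill}(\Delta,\pi)$ charges at most one dart. The face of that dart is a leaf child of $\Delta$: it is $uzs$ in Case 1 and $uys$ in Case 2. Each leaf has only one parent, so no dart is charged twice in a round. This proves (1).

Apart from recursion, each call takes time linear in the size of its piece. Each round therefore takes linear time. ∎

### 5.5 Proof of Theorem 1

Let $G$ be 3-connected. Its planarization $H$ has size $O(n)$, and it satisfies (∗) because $G$ is simple.

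We will use the following observation. Suppose we delete from a marked graph a non-bridge edge between two real vertices, and add the labels of the angles that merge. A corner assignment remains a corner assignment, because faces of degrees $d_1,d_2$ merge into one of degree $d_1+d_2-2$. No value of $\rho$ increases.

**Step 1: triangulate.** Consider in turn each angle $upz$ at a dummy $p$. If its face is not the triangle $upz$, add an edge $uz$ in that face, alongside the path $upz$. This is the kite augmentation of [1].

The plane graph remains simple. Indeed, suppose it already has an edge $uz$. The drawing of $G-\{u,z\}$ is connected and avoids the triangle $upz$. So all real vertices other than $u,z$ lie on the same side of this triangle as the other two neighbours of $p$. The opposite side contains no real vertex. It contains no dummy, since a dummy has four real neighbours. By simplicity it contains no edge either. That side is therefore a triangular face containing the given angle, and no edge is added.

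Now all faces at dummies are triangles. Apply (F1), which consequently adds no edge at a dummy. The result is a marked triangulation $M$ satisfying (∗).

**Step 2: label.** Suppose first that the outer vertices of $M$ are real. Orient the inner edges by (F2) and the outer triangle cyclically. All outdegrees are at most 3, so Proposition 8 gives a corner assignment with $\rho\le4$.

Otherwise the outer face is $abq$, with $q$ a dummy. Let $aqw$ be the inner face on $aq$. We use the subdivision operation of [3]. Subdivide $aq$ with a new real vertex $s$, and add edges $sw$ and $sb$ so that the outer face becomes $abs$. The result is a marked triangulation with real outer vertices. It satisfies (∗), since $s$ has only one dummy neighbour.

Orient its inner edges by (F2), and its outer edges as $b\to a$, $b\to s$ and $a\to s$. Proposition 8 gives a corner assignment with
$$\rho(s)=0,\qquad \rho(a)\le2,\qquad \rho(v)\le4\ \text{ for all }v.$$

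Delete $sw$ and $sb$. The two remaining labels at $s$ are nonnegative and sum to 4. Write them as $2+\delta$ and $2-\delta$, where $|\delta|\le2$. Suppress $s$, and add $\delta$ and $-\delta$ to the labels at $a$ on the corresponding sides of $aq$.

Each of the two affected faces loses one angle and two units. The sum at $a$ is unchanged. We thus have a corner assignment of $M$. The value $\rho(a)$ has increased by at most 2, so $\rho\le4$ everywhere.

**Step 3: draw.** Delete the edges added in Step 1. None is a bridge when it is deleted, because $H$ is connected. We obtain a corner assignment of $H$ with $\rho\le4$. Lemma 4(b) turns it into an OPVR of $G$ with vertex complexity at most 4 on an $O(n)\times O(n)$ grid.

Every step takes $O(n)$ time. The constant 4 is best possible by [3], or by Theorem 3 with $c=1$. ∎
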